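\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\RSS}{\mathrm{RSS}}
\newcommand{\hb}{\widehat\beta}
\newcommand{\hx}{\widehat\xi}
\newcommand{\hk}{\widehat k}
\newcommand{\bP}{\bar\Phi}
\newcommand{\mB}{\mathcal B}

\title{The Exact Price of False Discovery Control in Sparse Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An accurate estimator of a sparse vector must make false discoveries. Song and Cheng identified the leading exponent of this trade-off. For $s$-sparse normal means, we determine the minimax squared error up to an additive $o(s)$ under a bound on either the expected number of false positives or the false discovery rate. Inverting these formulas gives both minimax error levels up to a factor $1+o(1)$, including for sharply minimax estimators and under linear sparsity. At small levels the Benjamini--Hochberg estimator is optimal to this precision. For regression with Gaussian design, we obtain the constant-sharp constrained risk when $s\log(p/s)=O(n)$; the trade-off was previously known for $s\log(p/s)=o(\sqrt n)$. The normal means exponents persist down to an explicit sample size and fail below it.
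\end{abstract}

\section{Introduction}

A sparse estimate is usually read in two ways. In a genetic screen, for instance, its values serve as effect sizes, and its support serves as the list of variants to follow up. The first use calls for a small squared error and the second for few false discoveries. This paper determines how far both can be had at once.

We begin with the normal means model
\begin{equation}\label{means}
y=\beta+\varepsilon,\qquad \varepsilon\sim N(0,I_n),\qquad \beta\in\mB(n,s)=\{\beta:\|\beta\|_0\le s\}.
\end{equation}
When $s/n\to0$, its minimax risk is $R_{\rm opt}\sim2s\log(n/s)$. Abramovich, Benjamini, Donoho and Johnstone \cite{ABDJ} proved that thresholding by the Benjamini--Hochberg (B-H) rule \cite{BH} attains this value under polynomial sparsity, for levels between $\gamma/\log n$ and $1/2$. Further first-order results appear in \cite{JZ,SuC,WZ}. Johnstone \cite{J} expanded the unconstrained minimax risk to higher order. Abraham, Castillo and Roquain \cite{ACR} found sharp constants when the competing loss is the false negative rate.

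The closest work is that of Song and Cheng \cite{SC}. Let $\Omega_f$ be the class of estimators whose maximal risk is at most $sf$, and put
\[
D(f)=\inf_{\hb\in\Omega_f}\sup_{\beta\in\mB(n,s)}E_\beta\FP(\hb),\qquad
Q(f)=\inf_{\hb\in\Omega_f}\sup_{\beta\in\mB(n,s)}\FDR(\hb).
\]
Their main theorem is $D(f)=n\exp\{-(1+o(1))f/2\}$, which leaves a factor $e^{o(f)}$ undetermined. Its lower half comes from the inequality $D(f)\ge(n-s+1)H(f)$, where
\[
H(f)=\sup_{c>1}\Phi\big(\Phi^{-1}(1-1/c)-\sqrt{cf}\big).
\]
For $f=c_1\log(n/s)$ with $c_1>2$ they also obtained $Q(f)=(s/n)^{c_1/2-1+o(1)}$. They left the false discovery rate of sharply minimax estimators open. We know of no later sharpening of these results.

Our first objective is to remove the undetermined factor. Write $f^*=R_{\rm opt}/s$. We prove that
\begin{equation}\label{main}
D(f)\sim\frac{2(n-s)H(f)}{1-e^{-(f-f^*)/2}}
\end{equation}
whenever $f\to\infty$ and $f-f^*$ is bounded below by a positive constant. We also solve the corresponding problem for the false discovery rate. Three cases deserve mention.
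\begin{enumerate}
\item (Away from the minimax risk) If $f-f^*\to\infty$, the inequality of \cite{SC} is asymptotically off by exactly a factor of two, and $D(f)=n\exp\{-f/2-(1+o(1))\sqrt{f\log f}\}$. Linear sparsity is included.
\item (Near the minimax risk) If $s/n\to0$ and $f-f^*\to h\in(0,\infty)$, then $D(f)\sim s/\{(e^{h/2}-1)\log(n/s)\}$.
\item (Sharp minimaxity) If $L=\log(n/s)\to\infty$, then $Q(2L)=\exp\{-(1+o(1))\sqrt{2L\log L}\}$. This agrees with the sub-polynomial decay suggested by the simulation in the supplement of \cite{SC}.
\end{enumerate}

Our second objective concerns the regression model
\begin{equation}\label{reg}
y=X\beta+\varepsilon,\qquad\beta\in\mB(p,s),
\end{equation}
where $X$ is an $n\times p$ matrix of independent $N(0,1)$ entries. Song and Cheng extended their exponents to this model when $s\log(p/s)=o(\sqrt n)$. We show that the exponents hold precisely when, asymptotically,
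\begin{equation}\label{threshold}
n\ \ge\ \frac{2c_1}{c_1-2}\,s\log(p/s),
\end{equation}
and we find the exponents that replace them for smaller $n$. As a special case, the unconstrained minimax risk is asymptotic to $\exp\{2s\log(p/s)/n\}-1$ when $s/p\to0$, $\log p=o(n)$ and $s\log(p/s)=O(n)$. Its order is due to Verzelen \cite{V}. Its constant was known for $s\log(p/s)=o(n)$ by Guo, Ghosh, Weng and Maleki \cite{GGWM}, following \cite{SuC}.

Section 2 states the minimax results for both models. Section 3 constructs the estimators that attain them, and Section 4 discusses what remains open. All proofs are in the appendix.

\medskip\noindent{\bf Notation.}
We write $\xi$ and $\hx$ for the supports of $\beta$ and $\hb$. Then $\FP=|\hx\setminus\xi|$, $\mathrm{FDP}=\FP/\max(1,|\hx|)$ and $\FDR=E_\beta\mathrm{FDP}$. Risk means $E_\beta\|\hb-\beta\|^2$, and in \eqref{reg} expectations include $X$. Let $R_{\FP}(d)$ be the minimax risk among estimators with $E_\beta\FP\le d$ for every $s$-sparse $\beta$. Define $R_{\FDR}(q)$ in the same way from $\FDR\le q$. The standard normal density and distribution function are $\phi$ and $\Phi$, and $\bP=1-\Phi$. The positive constants $c$ and $C$ may change between occurrences.

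\section{Estimation Risk under False Discovery Constraints}

\subsection{Normal Means Models}

Assume $1\le s\le\zeta n$ for a fixed $\zeta<1$; the sparsity may be bounded. We are given either a level $q\in(0,1]$ or a budget $d\in(0,\infty]$. In the second case we set $q=\min(1,d/s)$. Put
\[
L=\log(n/s),\qquad a=nL/s,\qquad\Lambda=\log\{n/(qs)\}.
\]
Our only further assumption is $\Lambda\to\infty$, which is automatic if $s/n\to0$. For $x\ge1$, define $t_x$ by $2\bP(t_x)=1/x$, and let
\[
G(t)=\max_{\theta\ge0}\theta^2\Phi(t-\theta),\qquad F(x)=G(t_x).
\]
Set $F(x)=F(1)$ for $x<1$. The function $F$ satisfies $xF'(x)\to2$. Thus a constant factor in the error level corresponds to a change of order $s$ in the risk, and we need the risk to within $o(s)$.

\begin{theorem}\label{thmFP}
In model \eqref{means}, if $\Lambda\to\infty$, then
\[
R_{\FP}(d)=s\,F\Big(a+\frac{n-s}{d}\Big)+o(s).
\]
\end{theorem}

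\begin{corollary}\label{corFP}
If $f\to\infty$ and $\liminf(f-f^*)>0$, then \eqref{main} holds.
\end{corollary}

\begin{remark}
For $s/n\to0$, the case $d=\infty$ gives $f^*=F(a)+o(1)$. This unconstrained problem is the subject of \cite{J}, and our choice of least favorable signal follows that line of work. The new content is the cost of the constraint:
\[
R_{\FP}(d)-R_{\rm opt}=(2+o(1))\,s\log\Big(1+\frac{s}{dL}\Big)+o(s).
\]
The cost is $o(s)$ if and only if $dL/s\to\infty$.
\end{remark}

The false discovery rate also depends on the number of true discoveries. At the least favorable signal this number is much smaller than $s$, and it is approximately Poisson.

\begin{theorem}\label{thmFDR}
Let $K$ be Poisson with mean $\kappa=s\sqrt{2/(\Lambda\log\Lambda)}$. In model \eqref{means}, if $\Lambda\to\infty$, then
\[
R_{\FDR}(q)=s\,E\,F\Big(a+\frac{n-s}{q(1+K)}\Big)+o(s).
\]
\end{theorem}

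\begin{corollary}\label{corFDR}
If $f-f^*\to\infty$, then
\[
Q(f)\sim2(n-s)H(f)\exp\{-E\log(1+K_f)\},\qquad K_f\sim\mathrm{Poisson}\big(2s/\sqrt{f\log f}\big).
\]
\end{corollary}

\subsection{Linear Regression Models}

For model \eqref{reg}, keep the convention $q=\min(1,d/s)$ and put
\[
L=\log(p/s),\qquad\Lambda=\log\{p/(qs)\},\qquad\delta=2sL/n,\qquad\rho=2s\Lambda/n.
\]
We assume
\begin{itemize}
\item[(C)] $s/p\to0$, $\delta=O(1)$ and $\Lambda=o(n)$.
\end{itemize}
These conditions imply $s=o(n)$ and $\log p=o(n)$. The normal means model suggests the risk $\rho$. The correct answer is
\[
\Psi(\delta,\rho)=\max_{0\le u\le1}e^{u\delta}\{1+(1-u)\rho\}-1=
\begin{cases}
\rho,&\delta\le\rho/(1+\rho),\\
(\rho/\delta)\,e^{\delta-1+\delta/\rho}-1,&\text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{thmREG}
Under (C), $R_{\FP}(d)\sim R_{\FDR}(q)\sim\Psi(\delta,\rho)$. In particular, the unconstrained minimax risk is asymptotic to $e^\delta-1$.
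\end{theorem}

The least favorable signal has two magnitudes. A fraction $u$ of its entries is too weak to be estimated at all, and these entries raise the effective noise variance to $e^{u\delta}$. The other entries are just too weak to be declared nonzero against this larger noise.

Suppose $\delta\to\delta_0$. Then $\psi(\tau)=\lim\Psi(\delta,\tau\delta)/\delta$ is continuous and strictly increasing on $[1,\infty)$. Applying Theorem \ref{thmREG} with $q=(s/p)^{\tau-1}$ gives the following.

\begin{corollary}
Let $s/p\to0$, $L=o(n)$, $\delta\to\delta_0<\infty$ and $c_1>2$. Consider the estimators with maximal risk at most $c_1sL/n$. If $c_1<2\psi(1)$, this class is eventually empty. If $c_1>2\psi(1)$, its minimax expected number of false positives and its minimax FDR are
\[
p(s/p)^{\tau+o(1)}\quad\text{and}\quad(s/p)^{\tau-1+o(1)},\qquad\text{where }\psi(\tau)=c_1/2.
\]
Moreover, $\tau=c_1/2$ if and only if $\delta_0\le1-2/c_1$, which is \eqref{threshold}.
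\end{corollary}

\section{Optimal Estimators}

In model \eqref{means}, let $p_i=2\bP(|y_i|)$, with order statistics $p_{(k)}$, and define
\begin{equation}\label{est}
\hb_i=\frac{y_i}{1+\tilde a p_i}\,1\{p_i\le q\hk/\tilde n\}.
\end{equation}
For false positive control take $\hk=s$. For FDR control take the B-H index $\hk=\max\{k:p_{(k)}\le qk/\tilde n\}$, with $\max\emptyset=0$. We consider three settings:
\begin{itemize}
\item[(S1)] $s/n\to0$, with $\tilde n=n$ and $\tilde a=a$;
\item[(S2)] $s/n\to0$ and $qL\to0$, with $\tilde n=n$ and $\tilde a=0$;
\item[(S3)] $\liminf s/n>0$, with $\tilde n=\max\{n-s,\ 2+2\#\{j:p_j>1/2\}\}$ and $\tilde a=0$.
\end{itemize}
The estimate of the number of nulls in (S3) is a truncated form of the one in \cite{STS}.

\begin{theorem}\label{thmEST}
Let $q\le1/2$ and $\Lambda\to\infty$. In each of (S1)--(S3), the estimator \eqref{est} eventually satisfies its constraint for all $\beta\in\mB(n,s)$. Its maximal risk is at most the right side of Theorem \ref{thmFP} or Theorem \ref{thmFDR}, respectively.
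\end{theorem}

\begin{remark}
In (S2), the FDR version of \eqref{est} is the ordinary B-H estimator, which does not use $s$. So for every fixed $\eta>0$, an estimator with $\FDR\le(1-\eta)q$ eventually has larger maximal risk than B-H at level $q$, even if it knows $s$.
\end{remark}

For regression, fix a small $\eta>0$ and a large constant $T$. Set aside $n'=\lceil n/\sqrt L\rceil$ observations $(X',y')$. Since $n'=o(n)$, we continue to write $(X,y)$ for the rest and $n$ for their number. Let $x_j$ be the $j$th column of $X$, and let $\RSS(A)$ be the residual sum of squares of the model $A$.
\begin{enumerate}
\item For each $j$, minimize $\log\RSS(A)+\gamma|A|$ over $A\not\ni j$ with $|A|\le s$, where $\gamma=2(1+\eta)L/n$. Let $r_j$ be the residual vector of the minimizer. Put $Z_j=x_j^Tr_j/\|r_j\|$ and $p_j=2\bP(|Z_j|)$.
\item Let $\alpha_k=qk^2/(4ps)$, $\hk=\max\{k\le s:p_{(k)}\le\alpha_k\}$ and $\hx_1=\{j:p_j\le\alpha_{\hk}\}$.
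\item Let $\tilde\beta$ be the least squares estimator over $\mB(p,s)$, and put $\hx=\hx_1\cup\{j:|\tilde\beta_j|>T\}$.
\item Set $\hb_j=\{\tilde\beta_j+(x_j')^T(y'-X'\tilde\beta)/n'\}\,1\{j\in\hx\}$.
\end{enumerate}
Step 1 is a distilled conditional randomization test \cite{LKJR}, and step 2 is a reshaped step-up rule \cite{BR}. Least squares is used to cover rare events as in \cite{GGWM}, and debiasing on a second sample is used in \cite{NT}.

\begin{theorem}\label{thmREGUP}
Under (C), for $T$ large enough, this estimator eventually has $E_\beta\FP\le qs$ and $\FDR\le q$ for all $\beta\in\mB(p,s)$. Its maximal risk is at most $(1+C\eta^{1/4}+o(1))\Psi(\delta,\rho)$, where $C$ depends only on $\sup\delta$.
\end{theorem}

\section{Conclusion and Discussion}

For normal means we have found both constrained risks up to $o(s)$ throughout the range $\Lambda\to\infty$. Two cases are not resolved. If both $s$ and $d$ are proportional to $n$, the order $D(f)\asymp n$ is known from \cite{SC}, and we do not identify the constant. If $s/n\to0$ and $f-f^*\downarrow0$, our result gives only $D(f)L/s\to\infty$.

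The regression theorem is first order in the risk. It therefore gives the exponents of the error levels, but not their constants. Its estimator uses $s$ and an exhaustive search. We do not know whether $\Psi$ can be attained in polynomial time when $\delta$ is bounded away from zero.

\appendix
\section{Proofs}

It suffices to prove each asymptotic statement along a further subsequence of an arbitrary subsequence. We pass to subsequences freely.

\subsection{Preliminaries for normal means}

Put $b(k)=(n-s)/\{q(1+k)\}$ in the FDR problem and $b(k)\equiv(n-s)/d$ in the FP problem. Both theorems assert that the risk is $sV+o(s)$, where $V=EF(a+b(K))$. Let
\[
x=a+b(\kappa),\qquad t=t_x,\qquad\mu=\arg\max_{\theta\ge0}\theta^2\Phi(t-\theta),\qquad z=t-\mu.
\]
Note that $\log x=\Lambda+O(\log\Lambda)$. For one coordinate, let $P_0$ be the law with mean zero and $P_1$ the law with mean $\pm\mu$, the sign being uniform. Their likelihood ratio is $\ell(y)=e^{-\mu^2/2}\cosh(\mu y)$. Put $\ell_*=\ell(t)$.

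\begin{lemma}\label{calc}
As $x\to\infty$, the following hold.
\begin{enumerate}
\item[(i)] $\mu\sim t\sim\sqrt{2\log x}$, $z\sim\sqrt{2\log t}$, $\bP(z)\sim2/(\mu z)\sim\kappa/s$, $\mu^2\ell_*/x\to2$ and $xF'(x)\to2$. Also, $F$ is a Lipschitz function of $\log x$.
\item[(ii)] Let $\tau=t+O(\log t/t)$. For each $\eta>0$ there is $c_\eta>0$ such that, eventually, $\theta^2\Phi(\tau-\theta)\le F(x)-c_\eta t/z$ for all $\theta\ge0$ with $|\theta-\mu|\ge\eta/z$.
\item[(iii)] If $\log(M/\ell_*)=O(\log t)$, then
\[
P_1(\ell>M)\sim\kappa/s,\qquad E_1[\ell;\ell\le M]\le CM/\mu^2,\qquad P_0(\ell>M)\le C/(M\mu^2).
\]
\item[(iv)] If $U$ is independent of $\ell$ and $Ee^{|U|/2}\le C$, then $\mu^2P_1(\ell\le\ell_*e^U)=F(x)+2EU+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\theta^2\Phi(t-\theta)$ is strictly log-concave on $(0,\infty)$, and its maximizer solves $\mu\phi(z)=2\Phi(z)$. Thus $t=z+2\Phi(z)/\phi(z)$, so $z\to\infty$ and $\mu\phi(z)\to2$. Moreover, $G'(t)=\mu^2\phi(z)\sim2t$, $d\log x/dt=\phi(t)/\bP(t)\sim t$ and $\ell_*\sim\phi(z)/\{2\phi(t)\}$. These facts give (i).

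For fixed $h$ and $\theta=\mu+h/z$, we have $\bP(\tau-\theta)\sim e^h\bP(z)$. Hence
\[
\theta^2\Phi(\tau-\theta)=F(x)+(2\mu/z)\{1+h-e^h+o(1)\}.
\]
Taking $h=0,\pm\eta$ and using unimodality proves (ii).

Let $W(v)=\mu^2P_1(\ell\le\ell_*e^v)-F(x)$. For $|v|\le\mu$, the event in question is $|y|\le t+v/\mu+O(e^{-\mu^2})$. This gives the first part of (iii). It also gives, uniformly in this range,
\[
W(v)=\mu\phi(z)\int_0^v\exp\{-zu/\mu-u^2/(2\mu^2)\}\,du+o(1).
\]
So $W(v)\to2v$ locally uniformly. Since $|W|\le\mu^2$, we also have $|W(v)|\le Ce^{|v|/4}$ for all $v$, and (iv) follows by uniform integrability. Finally, $W(v+1)-W(v)\le3$ for $v=O(\log t)$. Write $P_0(\ell>M)=E_1[\ell^{-1};\ell>M]$. Summing over unit intervals within distance $2\log\mu$ of $\log(M/\ell_*)$, and bounding the remainders trivially, gives the other two parts of (iii).
\end{proof}

\begin{lemma}\label{count}
Let $N=K$, or let $N$ be a sum of independent Bernoulli variables whose means tend to zero uniformly, with $EN=\kappa+o(1+\kappa)$. Then $Y=(a+b(N))/x$ satisfies $EY+EY^{-1}\le C$, and
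\[
EF(a+b(N))=F(x)+2E\log Y+o(1)=V+o(1).
\]
\end{lemma}

\begin{proof}
The variable $Y$ lies between $1$ and $(1+\kappa)/(1+N)$. The latter ratio and its reciprocal have bounded means, since $E(1+N)^{-1}\le\int_0^1e^{-uEN}du\le2/(1+EN)$. Thus $\log Y$ is uniformly integrable, and Lemma \ref{calc}(i) gives the first equality. If $\kappa\to\infty$, then $Y\to1$ in probability for both $N$ and $K$. If $\kappa$ converges, $N$ and $K$ have the same Poisson limit. This gives the second equality.
\end{proof}

\subsection{Lower bounds in Theorems \ref{thmFP} and \ref{thmFDR}}

Let $\hb$ satisfy the constraint and have maximal risk $R$. Let $\Pi_k$ be the prior with a uniform support of size $k$ and independent entries $\pm\mu$ on it. As in \cite{SC}, we compare $\Pi_s$ with $\Pi_{s-1}$. Write $\ell_i=\ell(y_i)$. Let $Q_k$ be the law of $y_{-i}$ when $k$ such signals are placed uniformly among the coordinates other than $i$.

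\medskip\noindent{\bf Case I: $q\le\Lambda^{-2}$.}
Here $a/b(\kappa)\le CqL\to0$. For nonnegative functions $h_i(y)$,
\begin{equation}\label{change}
E_{\Pi_{s-1}}\sum_{i\notin\xi}h_i=\frac{n-s+1}{s}\,E_{\Pi_s}\sum_{i\in\xi}\frac{h_i}{\ell_i},
\end{equation}
because $y_{-i}$ has conditional law $Q_{s-1}$ on both sides. We now work under $\Pi_s$, where $R\ge\mu^2(s-E|\xi\cap\hx|)$. Put $c_i=b(0)\ell_*/(x\ell_i)$.

In the FP problem, \eqref{change} gives $E\sum_{i\in\xi\cap\hx}c_i\le s\ell_*/x$. Therefore
\[
E|\xi\cap\hx|\le E\sum_{i\in\xi}(1-c_i)_++s\ell_*/x.
\]

In the FDR problem, let $A=\xi\cap\hx$ if $\mathrm{FDP}\le\Lambda^{-1/2}$, and let $A=\emptyset$ otherwise. Markov's inequality gives $E|\xi\cap\hx|\le E|A|+sq\sqrt\Lambda=E|A|+o(s/\mu^2)$. Let $\bar c(A)$ be the average of $c_i$ over $A$, with $\bar c(\emptyset)=0$. Taking $h_i=1\{i\in\hx\}/\max(1,|\hx|)$ in \eqref{change} gives $E\bar c(A)\le(1+o(1))s\ell_*/x$.

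Let $A^*$ maximize $|A'|-\bar c(A')$ over $A'\subset\xi$, and put $k=|A^*|$. Comparison with the empty set gives $\bar c(A^*)\le k$. Comparison with $A^*\setminus\{i\}$ gives $c_i-\bar c(A^*)\le k-1$. So every $i\in A^*$ has $c_i\le2s$, that is, $\ell_i\ge M:=b(0)\ell_*/(2sx)$. With $N_i=\#\{j\in\xi\setminus\{i\}:\ell_j\ge M\}$ we have $k\le1+N_i$, and hence
\[
|A|-\bar c(A)\le\sum_{i\in A^*}\Big(1-\frac{c_i}{k}\Big)\le\sum_{i\in\xi}\Big(1-\frac{c_i}{1+N_i}\Big)_+.
\]
Given $\xi$, the count $N_i$ is independent of $\ell_i$. Since $M/\ell_*\asymp(1+\kappa)/s$, Lemma \ref{calc}(iii) shows that $N_i$ satisfies Lemma \ref{count}.

In both problems we have obtained
\[
R/s\ge\mu^2E\min\Big\{1,\frac{b(N)\ell_*}{x\ell}\Big\}-2-o(1),
\]
where $\ell$ is drawn under $P_1$, independently of $N$. Apply Lemma \ref{calc}(iv) with $U$ equal to $\log(b(N)/x)$ plus an independent standard exponential variable. This gives $R/s\ge F(x)+2E\log(b(N)/x)-o(1)$. Since $E[a/b(N)]\to0$, the right side is $V-o(1)$.

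\medskip\noindent{\bf Case II: $q>\Lambda^{-2}$.}
Now $s/n\to0$, $\mu^2\sim2L$ and $\log x=L+O(\log L)$. Put $M=n/(sL^{1/4})$ and $M'=n/(sL^3)$. Lemma \ref{calc}(iii) applies to both. For a coordinate $i$, let $e_k$ be the $k$th elementary symmetric polynomial in $(\ell_j)_{j\ne i}$, so that $dQ_k/dQ_0=e_k/\binom{n-1}{k}$. Define
\[
N=\#\{j\ne i:\ell_j>M\},\qquad\alpha_i(y_{-i})=P_0(\hb_i\ne0,\ \ell_i>M\mid y_{-i}).
\]
Unmarked expectations over $y_{-i}$ refer to $Q_{s-1}$. The null coordinates contribute at most $CsL^{-3/4}=o(\kappa)$ to $EN$, so $N$ satisfies Lemma \ref{count}.

\emph{Step 1: the constraints.} We claim that, for every $k\le s$,
\begin{equation}\label{budget}
\frac1n\sum_iE_{Q_k}[b(N)\alpha_i]\le1.
\end{equation}
In the FP problem this is immediate. For FDR, note that under $\Pi_k$ the posterior weight of a support is proportional to the product of its $\ell_j$. So the posterior probabilities of $\beta_j=0$ are ordered oppositely to the $\ell_j$. The posterior expected FDP is their average over $\hx$, and it cannot increase if we delete the indices with $\ell_j\le M$. At most $1+N$ indices remain. Hence $q\ge\frac{n-k}{n}\sum_iE_{Q_k}[\alpha_i/(1+N)]$, which proves \eqref{budget}.

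\emph{Step 2: a weighted constraint.} Put $\omega_N=b(N)/(a+b(N))$. We construct $\omega=\omega(y_{-i})\in[0,1]$ such that
\begin{equation}\label{weight}
\omega-\omega_N\to0\text{ in probability},\qquad\frac1n\sum_iE[\omega\,b(N)\alpha_i]\le E\omega_N+o(1).
\end{equation}
Assume $a/x\to a_0\in[0,1]$ and $\kappa\to\kappa_0\in[0,\infty]$. In the FP problem, or if $a_0\in\{0,1\}$ or $\kappa_0\in\{0,\infty\}$, the constant $\omega=1-a_0$ works.

In the remaining case, $s\asymp\mu z$, $N$ is asymptotically Poisson$(\kappa_0)$, and $b(0)/a\to c_0\in(0,\infty)$. Let $\Sigma=\sum_{j\ne i}\ell_j1\{\ell_j\le M\}$. By Lemma \ref{calc}(iii), its null part has mean $(n-s)\{1-(\kappa_0+o(1))/s\}$ and variance $O(nM/\mu^2)=o(n^2/s^2)$. Its signal part has mean $O(sM/\mu^2)=o(n/s)$. Thus $(n-s)/\Sigma=1+(\kappa_0+o_P(1))/s$.

Every set of $k$ indices contains at least $k-N$ with $\ell_j\le M$, so $(k-N)e_k\le\Sigma e_{k-1}$. For $N<k<s$, it follows that
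\[
\frac{dQ_{k-1}}{dQ_k}=\frac{(n-k)e_{k-1}}{ke_k}\ge\Big(1-\frac Nk\Big)\frac{n-s}{\Sigma}.
\]
Multiplying these inequalities gives $dQ_{\lfloor u(s-1)\rfloor}/dQ_{s-1}\ge u^Ne^{(1-u)\kappa_0}-o_P(1)$, uniformly for $u$ in compact subsets of $(0,1]$. Define the measure
\[
\nu=\int_0^1c_0u^{c_0}e^{-(1-u)\kappa_0}\,Q_{\lfloor u(s-1)\rfloor}\,du.
\]
We have $\int_0^1c_0u^{c_0+N}du=\omega_N+o(1)$ and $Eu^N\to e^{-(1-u)\kappa_0}$. So $d\nu/dQ_{s-1}\ge\omega_N-o_P(1)$, and $\nu$ has total mass $E\omega_N+o(1)$. By \eqref{budget}, $\omega=\min(\omega_N,d\nu/dQ_{s-1})$ satisfies \eqref{weight}.

\emph{Step 3: reduction to one coordinate.} The Bayes risk under $\Pi_s$ gives
\begin{equation}\label{bayes}
\frac Rs\ge\frac1n\sum_iE\Big[E_1(\hb_i-\beta_i)^2+\frac{e_s}{e_{s-1}}E_0\hb_i^2\Big],
\end{equation}
where $E_0$ and $E_1$ act on coordinate $i$. Moreover,
\[
se_s=\sum_{|A|=s-1}\ \prod_{l\in A}\ell_l\sum_{j\notin A}\ell_j\ \ge\ e_{s-1}\Big\{\sum_{j}\min(\ell_j,M')-sM'\Big\},
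\]
with all indices different from $i$. Each of the $n-s$ null terms has mean at least $P_1(\ell\le M')=1-o(1)$ and variance at most $M'$. Apply Chebyshev's inequality at deviation $n/\sqrt L$. It shows that, outside an event of probability $L^{-2}$, $e_s/e_{s-1}\ge m$ for a deterministic $m\sim n/s$.

Let $\lambda=\mu^2\ell_*\omega b(N)/x$. Conditionally on $y_{-i}$,
\begin{align}
E_1(\hb_i-\beta_i)^2+mE_0\hb_i^2+\lambda\alpha_i
&\ge E_1\Big[(\mu-|\hb_i|)^2+\frac m\ell\hb_i^2+\frac\lambda\ell1\{\hb_i\ne0,\ \ell>M\}\Big]\notag\\
&\ge\mu^2E_1\min\Big\{1,\frac m{\ell+m}+\frac\lambda{\mu^2\ell}\Big\}-\frac{\mu^2}mE_1[\ell;\ell\le M],\label{scalar}
\end{align}
by pointwise minimization over $\hb_i$. The last term is $O(L^{-1/4})$. The exceptional event above costs at most $\mu^2L^{-2}=o(1)$.

\emph{Step 4: evaluation.} For $A,B\ge0$ with $A+B>0$, let $U_{A,B}$ have the law
\[
P(e^{U_{A,B}}\ge w)=\min\{1,\ A/(w+A)+B/w\},
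\]
and let $J(A,B)$ be its mean. The right side lies between $1-w/(A+B)$ and $(A+B)/w$. Hence $P(|U_{A,B}-\log(A+B)|>v)\le2e^{-v}$. The function $J$ is continuous, and $J(cA,cB)=J(A,B)+\log c$. If $B=h^2/(A+h)$, the minimum equals one exactly for $w\le h$, and integration gives
\begin{equation}\label{J}
J\big(A,h^2/(A+h)\big)=\log(A+h)+h/(A+h).
\end{equation}

The minimum in \eqref{scalar} corresponds to $w=\ell/\ell_*$, $A=m/\ell_*\sim a/x$ and $B=\omega b(N)/x$. We have $c\min(1,Y)\le A+B\le2Y$, because either $a_0>0$ or $\omega=1$. By Lemma \ref{calc}(iv), the mean of the first term in \eqref{scalar} is $F(x)+2EJ(A,B)+o(1)$.

By \eqref{weight}, $(A,B)/Y$ differs by $o_P(1)$ from $(a,\omega_Nb(N))/(xY)$, whose two entries have sum in $[3/4,1]$. So \eqref{J}, with $h=b(N)/x$, and uniform integrability give $EJ(A,B)=E\log Y+E\omega_N+o(1)$. Also, \eqref{weight} gives $n^{-1}\sum_iE\lambda\alpha_i\le2E\omega_N+o(1)$. Substituting in \eqref{bayes}, we obtain $R/s\ge F(x)+2E\log Y-o(1)=V-o(1)$.\qed

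\subsection{Proof of Theorem \ref{thmEST}}

\begin{lemma}\label{one}
For $A\ge0$ and $B\ge1$, let $r(\theta)$ be the risk of $y1\{p\le1/B\}/(1+Ap)$, where $y\sim N(\theta,1)$ and $p=2\bP(|y|)$. Then, uniformly as $A+B\to\infty$,
\[
r(0)\le\frac{2\{1+\log(A+B)\}}{A+B},\qquad\sup_\theta r(\theta)\le F(A+B)-\frac{2A}{A+B}+o(1).
\]
\end{lemma}

\begin{proof}
Use $y^2\le2\log(1/p)$ and substitute $v=p/(1+Ap)\le p$. This gives $r(0)\le\int_0^{1/(A+B)}2\log(1/v)\,dv$, which is the first bound.

Let $U$ satisfy $P(U\ge u)=1\{u\le1/B\}/(1+Au)$. Then $P(|\log((A+B)U)|>v)\le2e^{-v}$. The estimator is the average over $U$ of hard thresholding at $t_{1/U}$. Let $T_1\le T_2$ be two independent copies of this threshold, put in order. For $\theta\ge0$, expanding the square shows that $r(\theta)$ is the mean of
\[
\theta^21\{|y|\le T_1\}-\theta\varepsilon1\{T_1<|y|\le T_2\}+\varepsilon^21\{|y|>T_2\}.
\]
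Given $(T_1,T_2)$, this mean is at most
\begin{equation}\label{pair}
\theta^2\Phi(T_1-\theta)+\theta\{\phi(T_2-\theta)-\phi(T_1-\theta)\}+\phi(T_1)+E[\varepsilon^2;|y|>T_2],
\end{equation}
which never exceeds $G(T_1)+C(1+T_2)$.

Put $t'=t_{A+B}$. We have $ET_2^2=O(t'^2)$, and both thresholds lie in $[t'/2,3t'/2]$ with probability $1-O(e^{-ct'^2})$. Work on this event and fix $h>0$. If $\theta\le T_1-h$, then \eqref{pair} is at most $G(T_1)+E[\varepsilon^2;|\varepsilon|>h]+o(1)$. If $\theta>T_1-h$, it is at most $T_1^2\Phi(h)+Ct'$, which is eventually below $G(T_1)\sim T_1^2$. Letting $h\to\infty$ gives $\sup_\theta r(\theta)\le EG(T_1)+o(1)$.

Let $U_{\max}$ be the larger of the two copies of $U$. Then
\[
E\log\frac1{BU_{\max}}=\int_0^{1/B}\Big(\frac{Au}{1+Au}\Big)^2\frac{du}u=\log\frac{A+B}B-\frac A{A+B}.
\]
Since $G(T_1)=F(1/U_{\max})$, Lemma \ref{calc}(i) completes the proof.
\end{proof}

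Order the coordinates so that $|\beta_1|\ge\dots\ge|\beta_n|$, and let $R_i$ be the risk of coordinate $i$. Let $\hk_i$ and $\tilde n_i$ be computed with $p_i$ replaced by zero. Put $B_i=\tilde n_i/(q\hk_i)$, which is independent of $y_i$.

\emph{Step 1: error control.} All thresholds are eventually at most $1/2$, and $\tilde n=\tilde n_i$ when $p_i\le1/2$. The usual leave-one-out property of a step-up rule therefore holds: $i$ is selected if and only if $p_i\le1/B_i$, and then $\hk=\hk_i$. So $\FDR$ in the FDR version, and $E\FP/s$ in the FP version, both equal $q\sum_{i\notin\xi}E(1/\tilde n_i)$. This is at most $q$. In (S3) the reason is that $E\{2+2\,\mathrm{Bin}(n_0-1,1/2)\}^{-1}\le1/n_0$, where $n_0=n-|\xi|$.

\emph{Step 2: the coordinates $i>s$.} We have $E\hk_i\le Cs$. This needs proof only for FDR in (S1) and (S2). There, $\hk_i=k\ge8s$ requires at least $3k/4$ null p-values below $k/(2n)$, which has probability at most $e^{-ck}$. Put $\Gamma=E[2\tilde a/(\tilde a+B_n)]$. The first bound of Lemma \ref{one} gives
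\begin{equation}\label{null}
\sum_{i>s}R_i\le s\Gamma+o(s).
\end{equation}
In (S1) this follows from $n/s=a/L$, $\log a\sim L$ and the boundedness of $(\log u)/u$ on $u\ge1$. In (S2) and (S3), Jensen's inequality and $E(1/B_i)\le Cqs/n$ bound the sum by $Cqs\Lambda=o(s)$.

\emph{Step 3: a rough bound for $j\le s$.} Put $u_j=(j/s)^2t^{-5}/x$, $\tau_j=t_{1/u_j}$ and $\theta=|\beta_j|$. We claim that
\begin{equation}\label{rough}
R_j\le\theta^2\Phi(\tau_j-\theta)+C.
\end{equation}
Write $\hb_j=w_jy_j$. Convexity gives $R_j\le1+\theta^2E(1-w_j)$. Let $\pi=\bP(\tau_j-\theta)$. If $\pi\le\tau_j^{-2}$, then $\theta^2\pi\le1$ and \eqref{rough} follows. So assume $\pi>\tau_j^{-2}$.

We have $\tau_j^4\le Ct^4s/j$ and $1/x\le Cqs/n$. Hence, eventually,
\begin{equation}\label{selfcons}
u_j\le qj\tau_j^{-4}/(2n).
\end{equation}
Let $N'$ count the indices $l<j$ with $|y_l|>\tau_j$. By \eqref{selfcons}, $j$ is selected whenever $|y_j|>\tau_j$ and $1+N'\ge j\tau_j^{-4}$. The last condition can fail only if $j>\tau_j^4$. Since $N'$ stochastically dominates $\mathrm{Bin}(j-1,\pi)$, Chebyshev's inequality bounds the failure probability by
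\[
\frac{4(1-\pi)}{(j-1)\pi}\le\frac{8(1-\pi)}{\tau_j^2}.
\]
This contributes at most $8G(\tau_j)/\tau_j^2\le C$ to the risk.

Shrinkage contributes at most $\theta^2aE[p_j;|y_j|>\tau_j]$. For $\theta\le4\tau_j$ this is at most $16\tau_j^2au_j\le C$. For $\theta>4\tau_j$ it is bounded because $Ep_j\le e^{-\theta^2/4}$ and $a\le e^{t^2}$. This proves \eqref{rough}.

\emph{Step 4: only signals near $\mu$ matter.} By \eqref{rough}, $R_j\le F(x)+C\log(ts/j)$. So the indices $j\le s/t$ exceed $F(x)$ by $o(s)$ in total. For $j>s/t$ we have $\tau_j=t+O(\log t/t)$. Let $I=\{j\le s:||\beta_j|-\mu|<\eta/z\}$. If $\eta\to0$ slowly enough, Lemma \ref{calc}(ii) gives $R_j\le F(x)-\sqrt t$ for all $j\notin I$ with $s/t<j\le s$.

If $s-|I|>st^{-1/4}$, the total risk is at most $s\{F(x)+C\log t-t^{1/4}/2\}$. This is below $sV$, because $V=F(x)+O(1)$. We may therefore assume $|I|\sim s$, and then
\begin{equation}\label{outside}
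\sum_{j\le s,\ j\notin I}R_j\le(s-|I|)V+o(s).
\end{equation}

\emph{Step 5: the coordinates $i\in I$.} Let $N=\#\{j\in I\setminus\{i\}:|y_j|>\tau_s\}$. Each success probability is $(1+o(1))\kappa/s$, so Lemma \ref{count} applies. In the FDR version, \eqref{selfcons} gives $\hk_i\ge1+N$ unless $1+N<s\tau_s^{-4}$. That event requires $s>\tau_s^4$, and it then has probability $O(1/\kappa)=o(t^{-2})$. Its contribution is $o(1)$, since the conditional risk is at most $1+\beta_i^2$.

Outside that event, and always in the FP version, $B_i\le b(N)\tilde n_i/(n-s)$. The ratio $\tilde n_i/(n-s)$ is at least one and its mean tends to one. In (S3) this holds because $\#\{j:p_j>1/2\}$ has mean $(n-s)/2+o(n)$ and variance $O(n)$. Also, $\tilde a+B_i\to\infty$ uniformly. Lemmas \ref{one} and \ref{count} now give
\[
R_i\le V-E[2\tilde a/(\tilde a+B_i)]+o(1).
\]

We claim that the expectation is at least $\Gamma-o(1)$. Only the FDR version in (S1) needs an argument. If $p_i>q\hk_n/n$, then at least $\hk_n-1$ indices other than $i$ and $n$ have p-values at most $q\hk_n/n$, so $\hk_i\ge\hk_n$. Consequently,
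\[
P(B_i>B_n)\le P(\hk_n>ts)+P(p_i\le tqs/n)\to0,
\]
since the last event requires $|y_i|\ge t-O(\log t/t)$. Thus $R_i\le V-\Gamma+o(1)$. Adding \eqref{null} and \eqref{outside} bounds the total risk by $sV+o(s)$.\qed

\medskip
For $q\ge1/2$ we have $Eb(K)=o(a)$, so $V=F(a)+o(1)$. The estimator for $q=1/2$ therefore serves for all larger $q$. This completes the proofs of Theorems \ref{thmFP} and \ref{thmFDR}.

\subsection{Proofs of Corollaries \ref{corFP} and \ref{corFDR}}

Let $x_f=F^{-1}(f)$. Writing $\theta^2=cf$ shows that $G(t)\ge f$ if and only if $t\ge\sqrt{cf}+\Phi^{-1}(1/c)$ for some $c>1$. Hence $1/x_f=2H(f)$. Lemma \ref{calc}(i) gives $t_{x_f}=\sqrt f+(1+o(1))\sqrt{\log f}$, and so
\[
\log x_f=f/2+(1+o(1))\sqrt{f\log f}.
\]
Along a subsequence, either $s/n\to0$ and $f^*=F(a)+o(1)$, or both $a$ and $f^*$ are bounded. In either case $a/x_f=e^{-(f-f^*)/2}+o(1)$.

Take $d=c(n-s)/(x_f-a)$ with $c$ fixed. By Theorem \ref{thmFP}, $R_{\FP}(d)/s=F(a+(x_f-a)/c)+o(1)$. This is eventually below $f$ if $c>1$ and above $f$ if $c<1$. Thus $D(f)\sim(n-s)/(x_f-a)$, which is \eqref{main}.

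If $f-f^*\to\infty$, take $q=c(n-s)e^{-E\log(1+K_f)}/x_f$. We have $e^{E\log(1+K_f)}\asymp1+EK_f$ and $a/x_f\to0$. It follows that $q\to0$, $\Lambda\sim f/2$, $\kappa\sim EK_f$ and $b(\kappa)\asymp x_f$. Lemma \ref{count} gives $V=f-2\log c+o(1)$, and the same comparison proves Corollary \ref{corFDR}.\qed

\subsection{Lower bound in Theorem \ref{thmREG}}

From here on, the auxiliary symbols of the normal means proofs are reused with new meanings. Consider the block prior used for superposition codes \cite{JB}. It has $k$ blocks of $m$ coordinates. Independently in each block, one uniformly chosen entry equals $\sqrt{v/k}$ and the others vanish. With $N$ Gaussian rows and noise variance $\tau$, let $g_\tau$ be the density of $y$ given $X$, and let $\mathcal H_N(\tau)=-E\log g_\tau(y)$.

\begin{lemma}\label{entropy}
If $k=o(N)$ and $2k\log m\ge N\log(1+v/\tau)$, then $\mathcal H_N(\tau)=\frac N2\log\{2\pi e(\tau+v)\}+o(N)$.
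\end{lemma}

\begin{proof}
The upper bound holds because the normal law maximizes entropy for a given variance. For the lower bound, group the $m^k$ terms of $g_\tau(y)$ by the set $A$ of blocks in which they agree with the true $\beta$. There are at most $m^{k-|A|}$ terms in a group. Average over the columns outside the true support and apply Jensen's inequality. With $\sigma_A^2=\tau+v(1-|A|/k)$, this gives
\[
-\mathcal H_N(\tau)\le k\log2+E\max_A\Big\{-|A|\log m-\frac N2\log(2\pi\sigma_A^2)-\frac{\|y-X_A\beta_A\|^2}{2\sigma_A^2}\Big\}.
\]
By concavity, $\log\sigma_A^2\ge\log(\tau+v)-(|A|/k)\log(1+v/\tau)$. So the first two terms in braces sum to at most $-\frac N2\log\{2\pi(\tau+v)\}$. Each $\|y-X_A\beta_A\|^2/\sigma_A^2$ is $\chi^2_N$. Since $Ee^{\lambda(N-\chi_N^2)}\le e^{N\lambda^2}$ for $\lambda\ge0$, the minimum of these $2^k$ variables has mean at least $N-2\sqrt{Nk\log2}$.
\end{proof}

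Assume $\delta\to\delta_0$ and that $\rho$ converges in $[0,\infty]$. Fix $\eta\in(0,1)$. If $\delta_0=0$, put $u=v=0$. Otherwise $s\to\infty$, and we fix $u\in(0,1)$ and $v>0$ with $\log(1+v)<u\delta_0$. In the first half of the coordinates, use the block prior with $k=\lfloor us\rfloor$ and $m=\lfloor p/(2s)\rfloor$. Call these signals weak. In the second half, place $s-k$ strong signals uniformly, each equal to $\mu$, where
\[
\mu^2=2(1-\eta)(1+v)\Lambda/n\to0.
\]
For small fixed $h>0$, Lemma \ref{entropy} applies for $n\le N\le(1+h)n$ and $\tau\in[1-h,1]$. When $v=0$, its conclusion is exact.

\emph{The weak signals.} We use the area argument of Reeves, Xu and Zadik \cite{RXZ}. Reveal and subtract the strong signals. Let $v'$ be the Bayes risk for the weak part from $n$ observations. Each further response can be predicted with mean squared error $1+v'$. So, for $N=\lfloor(1+h)n\rfloor$,
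\[
\mathcal H_N(1)\le\frac n2\log\{2\pi e(1+v)\}+\frac{N-n}2\log\{2\pi e(1+v')\}.
\]
Lemma \ref{entropy} gives $v'\ge(1-o(1))v$.

\emph{Testing one strong coordinate.} Fix $j$ in the second half. Reveal and subtract the other $s-k-1$ strong signals. Let $P_1$ and $P_0$ be the laws of the data with $\beta_j=\mu$ and $\beta_j=0$, averaged over the weak part. Their likelihood ratio is $\ell=g_1(y-\mu x_j)/g_1(y)$, and
\[
E_1\log\ell=\mathcal H_n(1+\mu^2)-\mathcal H_n(1)+E\,\mathrm{KL}(g_{1+\mu^2}\|g_1).
\]
By convexity, the last term is at most $\frac n2\{\mu^2-\log(1+\mu^2)\}=o(\Lambda)$. The entropy of a random vector plus independent $N(0,\tau I)$ noise is concave in $\tau$ \cite{Costa}. Therefore
\[
\mathcal H_n(1+\mu^2)-\mathcal H_n(1)\le\frac{\mu^2}h\{\mathcal H_n(1)-\mathcal H_n(1-h)\}=\frac{n\mu^2}{2h}\log\frac{1+v}{1+v-h}+o(\Lambda).
\]
Letting $h\downarrow0$ gives $E_1\log\ell\le(1-\eta+o(1))\Lambda$.

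Next we show that $\log\ell$ concentrates. The log likelihood ratio of the pair $(x_j,y)$ alone is
\[
S=\frac{2\mu x_j^Ty-\mu^2\|x_j\|^2}{2(1+v)}.
\]
Under $P_1$ it has mean $(1-\eta)\Lambda$ and variance $O(\Lambda)$. For $c>0$, we have $P_1(\log\ell\le S-c)\le e^{-c}E_0e^S=e^{-c}$. So the negative part of $\log\ell-S$ has mean at most one. With the bound on $E_1\log\ell$, this gives $E_1|\log\ell-S|=o(\Lambda)$. Every test $\varphi_j$ therefore satisfies
\begin{equation}\label{power}
E_1\varphi_j\le e^{(1-\eta/2)\Lambda}E_0\varphi_j+o(1).
\end{equation}

\emph{The strong signals.} Let $\hb$ satisfy the constraint. We may assume that its maximal risk is at most $\Psi$, and $\Psi\le C\rho$. Define tests as follows.
\begin{itemize}
\item If $q\to0$ in the FP problem, let $\varphi_j=1\{\hb_j\ne0\}$.
\item If $q\to0$ in the FDR problem, let $\varphi_j=1\{\hb_j\ne0,\ |\hx|\le2s\}$. Here $P(|\hx|>2s)\le2q\to0$.
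\item If $q$ is bounded away from zero, let $\varphi_j=1\{|\hb_j|>\eta\mu\}$.
\end{itemize}
In each case, $\sum_{j\notin\xi}E_\beta\varphi_j=O(qs)$ uniformly in $\beta$. Apply this under the prior with $s-k-1$ strong signals. Given $\beta_j=0$, the other coordinates then have the same law as they have under the original prior given $\beta_j=\mu$. So $E_0\varphi_j$, averaged over $j$ and the revealed signals, is $O(qs/p)=O(e^{-\Lambda})$. By \eqref{power}, the average power tends to zero.

The strong signals thus contribute at least $(1-o(1))(1-\eta)^2(s-k)\mu^2$. The total risk is at least
\[
(1-o(1))\{v+(1-\eta)^3(1+v)(1-u)\rho\}.
\]
Let $\eta\downarrow0$. If $\delta_0=0$, then $\Psi\sim\rho$ and we are done. Otherwise let $1+v\uparrow e^{u\delta_0}$ and optimize over $u$.\qed

\subsection{Proof of Theorem \ref{thmREGUP}}

\emph{Step 1: least squares.} For $2\le k\le n$, the smallest singular value of an $n\times k$ standard Gaussian matrix satisfies
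\[
P(\sigma_{\min}\le u)\le\{e\sqrt n\,u/(n-k+1)\}^{n-k+1};
\]
see \cite{CD} and \cite[Proposition A.3]{HMT}. Put $\Delta=\tilde\beta-\beta$, so that $\|X\Delta\|\le2\|\varepsilon\|$. If $\|\Delta\|>h$, then either $\|\varepsilon\|^2>hn$, or some $2s$ columns have $\sigma_{\min}\le2\sqrt{n/h}$. Since $\binom p{2s}\le e^{Cn}$,
\begin{equation}\label{tail}
P(\|\Delta\|>h)\le(C/h)^{n/4}.
\end{equation}
In particular, $E\|\Delta\|^4\le C$. Choose $T$ so that $P(\|\Delta\|>T)\le e^{-n}$.

\emph{Step 2: error control.} If $\beta_j=0$, then $x_j$ is independent of $r_j$, so $p_j$ is uniform. Hence $\hx_1$ has at most $p\alpha_s=qs/4$ expected false positives. If $j\in\hx_1$ and $\alpha_{k-1}<p_j\le\alpha_k$, then $|\hx_1|\ge k$. So the FDR of $\hx_1$ is at most $p\sum_{k\le s}(\alpha_k-\alpha_{k-1})/k\le q/2$. Passing to $\hx$ adds at most $s$ variables, all of them true when $\|\Delta\|\le T$. Since $e^{-n}=o(q)$, both constraints hold.

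\emph{Step 3: the selected coordinates.} Given $(X,y)$, the debiased value is unbiased for $\beta_j$, with variance at most $(1+2\|\Delta\|^2)/n'$. By \eqref{tail} and $E|\hx|\le2s$, the selected coordinates contribute $O\{(s+pe^{-n})/n'\}=o(\delta)$ to the risk. It remains to bound $E\|\beta_{\xi\setminus\hx}\|^2$.

\emph{Step 4: the statistic of a true variable.} Fix $j\in\xi$. Put $\xi'=\xi\setminus\{j\}$, $w=\beta_jx_j+\varepsilon$ and $\sigma^2=1+\beta_j^2$. We claim that, with probability at least $1-e^{-c_\eta n}$, we have $\|w\|^2\le e^\eta n\sigma^2$ and
\begin{equation}\label{events}
\Big|\log\frac{\RSS(A_1)}{n(\sigma^2+\|\beta_{\xi'\setminus A_1}\|^2)}\Big|\le\eta,\qquad
\log\frac{\RSS(A_1)}{\RSS(A_1\cup A_2)}\le\frac{\delta|A_2|}s+\eta^2
\end{equation}
for all $A_1\subset\xi'$ and $A_2\subset\xi^c$ with $|A_2|\le s$.

The bound on $w$ and the first inequality follow from chi-squared tail bounds and $2^s=e^{o(n)}$. The ratio in the second inequality has the law of $1+\chi^2_l/\chi^2_N$, with independent variables, $l=|A_2|$ and $N\ge n-2s$. For $\theta\in(0,1)$, Chernoff's bound gives
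\[
P(1+\chi_l^2/\chi_N^2>e^h)\le(1-\theta)^{-l/2}(1-\theta+\theta e^h)^{-N/2}\le(1-\theta)^{-s/2}e^{-\theta hN/2}.
\]
There are at most $2^se^s(p/s)^l=\exp\{n\delta l/(2s)+o(n)\}$ pairs with $|A_2|=l$. A fixed $\theta$ close enough to one proves the claim.

Let $A_1\cup A_2$ be the model chosen for $j$, and put $M=\xi'\setminus A_1$. Comparing its criterion with those of $A_1$ and of $\xi'$, and using \eqref{events}, gives
\begin{equation}\label{missed}
\delta|A_2|/s\le\eta,\qquad\log(1+\|\beta_M\|^2/\sigma^2)\le\gamma|M|+3\eta.
\end{equation}
In particular, $\|r_j\|^2\le e^\eta n(\sigma^2+\|\beta_M\|^2)\le Cn\sigma^2$.

Let $\mathsf P$ be the projection onto the columns in $\xi'\cup A_2$. Then $(I-\mathsf P)r_j=(I-\mathsf P)w$. By \eqref{events} and \eqref{missed}, this vector has squared norm at least $e^{-3\eta}n\sigma^2$. Hence $\|\mathsf Pw\|^2\le C\eta n\sigma^2$, and
\[
w^Tr_j\ge\|(I-\mathsf P)w\|^2-\|\mathsf Pw\|\,\|r_j\|\ge(1-C\sqrt\eta)\,n\sigma^2.
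\]
Write $x_j=\beta_jw/\sigma^2+g/\sigma$. Here $g\sim N(0,I_n)$ is independent of $(w,X_{-j})$, and hence of $r_j$. So $W_j=g^Tr_j/\|r_j\|$ is standard normal, and
\begin{equation}\label{Z}
|Z_j|+|W_j|\ge(1-C\sqrt\eta)\frac{\sqrt n\,|\beta_j|}{(\sigma^2+\|\beta_M\|^2)^{1/2}}.
\end{equation}

\emph{Step 5: the missed coordinates.} By maximality of $\hk$, for $i\le s$ the $i$th smallest p-value outside $\hx_1$ exceeds $\alpha_i$. Its statistic thus has square at most $2\Lambda+4\log(2s/i)=o(n)$. It follows that
\begin{equation}\label{sumZ}
\sum_{j\in A}Z_j^2\le2\Lambda|A|+Cs\qquad\text{for all }A\subset\xi\setminus\hx.
\end{equation}
If $\beta_j^2>\eta$, the right side of \eqref{Z} is at least $c\sqrt{\eta n}$. Let $\mathcal E$ be the event that Step 4 holds and $|W_j|\le c\sqrt{\eta n}/2$ for every $j\in\xi$. Its complement has probability exponentially small in $n$. We always have $\|\beta_{\xi\setminus\hx}\|\le\|\Delta\|+T\sqrt s$, so the complement contributes $o(\delta)$ to the risk.

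On $\mathcal E$, every missed $j$ has $\beta_j^2\le\eta$. By \eqref{missed}, its set $M$ satisfies $\log(1+\|\beta_M\|^2)\le\gamma|M|+4\eta$. Among all subsets of $\xi$ that satisfy this inequality, let $M_*$ maximize $\|\beta_M\|$. This set is nonrandom. Put $v=\|\beta_{M_*}\|^2$ and $u=|M_*|/s$, so that $1+v\le e^{u\delta+C\eta}$. By \eqref{Z} and \eqref{sumZ}, on $\mathcal E$ every $A\subset\xi\setminus\hx$ satisfies
\[
\|\beta_A\|\le(1+C\sqrt\eta)\sqrt{\frac{1+v}n}\,\Big\{(2\Lambda|A|+Cs)^{1/2}+\Big(\sum_{j\in\xi}W_j^2\Big)^{1/2}\Big\}.
\]
Note that $E\sum_{j\in\xi}W_j^2\le s=o(s\Lambda)$. Taking $A=\xi\setminus(\hx\cup M_*)$ gives
\[
E[\|\beta_{\xi\setminus\hx}\|^2;\mathcal E]\le v+(1+C\sqrt\eta)(1+v)(1-u)\rho+o(\rho)\le\Psi+C\sqrt\eta\,(1+\Psi)+o(\rho).
\]
Taking $A=\xi\setminus\hx$ gives instead the bound $(1+C\sqrt\eta)e^\delta\rho+o(\rho)$. Use the first bound if $\delta\ge\eta^{1/4}$ and the second otherwise. Since $\Psi\ge\rho\ge\delta$, the result is at most $(1+C\eta^{1/4}+o(1))\Psi$.

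Letting $\eta\downarrow0$ also completes the proof of Theorem \ref{thmREG}.\qed

\end{document}
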